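# Single-frame sampling of spatial coherence at the photon-noise limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Hartmann sensor built on a micromirror device can measure a complete $N\times N$ coherence matrix from one image, instead of the $N(N-1)/2$ images needed when the apertures are opened in pairs. For signals that are uniform over each aperture, an explicit binary mask and a linear unbiased estimator give a mean squared error $[4+o(1)]N^2/n$ with $n$ incident photons, whereas pairwise scanning cannot do better than $N^3/(2n)$. We prove that no set of $o(N)$ amplitude masks improves the constant 4. For arbitrary signals, we prove that exactly $N$ masks made of whole apertures are necessary and sufficient, and that they too can reach an error of order $N^2/n$.

## I. INTRODUCTION

The field correlations of a light beam decide how it propagates, how tightly it can be focused, and which images it can form. They matter in microscopy, lithography and x-ray imaging, and they are now also used to carry information [1,2]. A camera, however, records only intensities. A beam sampled at $N$ points has a coherence matrix with $N^2$ real unknowns, and any method must pay for them in both frames and photons.

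The available techniques can be grouped into (a) interferometers that superpose the beam with a shifted or folded copy, (b) phase elements and integrated circuits that mix its modes, and (c) amplitude masks descending from Young's experiment. The last are the simplest, since a screen and a camera suffice.

Wavefront sensors can serve this purpose when their data are processed tomographically [3,4]. Vitek *et al.* [5] recently used a digital micromirror device (DMD) as a Hartmann screen, let the spots overlap, and recovered the coherence matrix by opening two apertures at a time, as in earlier DMD versions of Young's interferometer [6]. This takes $N(N-1)/2$ frames, besides those that locate the individual spots. Each frame discards the light from $N-2$ apertures.

Several ways of shortening such a scan are known. Nonredundant pinhole arrays measure all their baselines in one frame [7,8], but their transmission decreases as $1/N$. Fiber remapping [9] and holographic masks [10] restore the throughput with additional optics. Path-encoded states have been reconstructed with a rotating cylindrical lens [11] and with $N+1$ settings of a phase modulator [12]. Single-shot reconstructions have been reported with calibrated diffusers [13], with optimized masks for coherent fields [14], and on a chip for two modes [15]. Nonredundant sets also yield optimal abstract measurements [16,17]. To our knowledge, the best precision attainable with an amplitude mask has not been determined.

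Here we determine it. With $n$ the number of incident photons, we establish three results.

1. If the field is uniform over each aperture, one explicit binary mask with $O(N)$ micromirrors per aperture determines the whole matrix, with mean squared error at most $16(N^2+9N)/n$. This number of micromirrors is optimal in order. With a finer mask the constant 16 tends to 4.
2. No unbiased protocol using $o(N)$ amplitude masks, of any resolution and with any gray levels, has a constant below 4. If a $\pi$ phase shift is allowed, our mask reaches the constant 1, which is the limit for all measurements on individual photons.
3. For an arbitrary field, and masks that open or close whole apertures, the least number of frames is exactly $N$. An error of order $N^2/n$ is attainable with that number.

The work is theoretical, and no experiment or simulation is reported. Section II fixes the model. The single-frame protocol is constructed in Sec. III and compared with the lower bounds in Sec. IV. Arbitrary signals are treated in Sec. V, and Sec. VI closes the paper.

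## II. CODING THE MUTUAL INTENSITY

We consider scalar quasimonochromatic light of amplitude $u(\mathbf x)$ and mutual intensity $J(\mathbf x,\mathbf x')=\langle u(\mathbf x)u^*(\mathbf x')\rangle$. The DMD is divided into $N=L^2$ contiguous square apertures of side $\Delta$, with $L\ge2$. Each has coordinates $\mathbf k=(k_1,k_2)\in\{0,\dots,L-1\}^2$ and a serial number $k=k_1+Lk_2$.

The camera lies either in the focal plane of a lens or at a distance $z$ from the mask. In the second case we absorb the Fresnel factor $e^{i\pi|\mathbf x|^2/\lambda z}$ into $u$. For a real amplitude transmittance $t(\mathbf x)$, the image in scaled coordinates $\mathbf q$ is then

$$
I(\mathbf q)=\frac1{(2\pi)^2}\Big\langle\Big|\int t(\mathbf x)u(\mathbf x)e^{-i\mathbf q\cdot\mathbf x}d^2x\Big|^2\Big\rangle, \tag{2.1}
$$

and its Fourier transform is

$$
C(\mathbf r)=\int I(\mathbf q)e^{i\mathbf q\cdot\mathbf r}d^2q=\int t(\mathbf x+\mathbf r)\,t(\mathbf x)\,J(\mathbf x+\mathbf r,\mathbf x)\,d^2x. \tag{2.2}
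$$

The quantity to be measured is the sampled mutual intensity

$$
\Gamma_{kl}=\int J(\Delta\mathbf k+\mathbf y,\Delta\mathbf l+\mathbf y)\,d^2y, \tag{2.3}
$$

where $\mathbf y$ runs over one aperture. This nonnegative matrix is the density matrix of the light, traced over the modes internal to an aperture.

We call a signal *flat* if $u$ is constant over each aperture, so that $J=\Gamma_{kl}/\Delta^2$ between apertures $k$ and $l$. This is the single-mode model of Ref. [5] in the limit of completely overlapping spots. A tilt common to all apertures merely displaces the image. Sections III and IV concern flat signals, and Sec. V drops the assumption.

During the whole measurement $n\operatorname{Tr}\Gamma$ photons reach the array on average. Errors are quoted at $\operatorname{Tr}\Gamma=1$, but the estimators do not use this normalization. As is appropriate for weak light, the detections form a Poisson process. Thus, for a frame with exposure $n$, a sum $\sum_i h(\mathbf q_i)$ over the detected photons has mean $n\int hI$ and variance $n\int|h|^2I$. Our figure of merit is

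$$
\mathrm{MSE}=\mathbb E\sum_{k,l}|\hat\Gamma_{kl}-\Gamma_{kl}|^2. \tag{2.4}
$$

Projecting $\hat\Gamma$ onto the nonnegative matrices never increases this error, so positivity can always be imposed afterwards.

## III. RECONSTRUCTION PROTOCOL

A pinhole array separates the baselines but wastes light. Large holes transmit the light but concentrate it where the fringes cannot be separated. We therefore replace every pinhole of a nonredundant array by a large coded pattern that diffracts almost like a point.

We group the micromirrors into $2\times2$ tiles and take the tile side as the unit of length. Choose a prime $p$ with $p^2>2N$ and a power of two $\ell\ge p$, and put

$$
W=\ell+p-1,\qquad \Delta=2W. \tag{3.1}
$$

Each aperture then has $K\times K$ micromirrors, with $K=4W$. We cut it into two halves of width $W$ and height $2W$. The halves are numbered $j=j_1+2Lj_2$, with $0\le j_1<2L$ and $0\le j_2<L$, so that aperture $k$ consists of halves $2k$ and $2k+1$. We write $k(j)=\lfloor j/2\rfloor$.

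The first ingredient is a variant of Welch's construction of Costas arrays [18]. Let $\alpha$ be a primitive element of the field with $p^2$ elements. Let $\boldsymbol\tau_j\in\{0,\dots,p-1\}^2$ be the coordinates of $\alpha^j$ in a fixed basis, and define

$$
\mathbf x_j=(Wj_1,\,2Wj_2)+\boldsymbol\tau_j. \tag{3.2}
$$

The baselines $\mathbf x_j-\mathbf x_{j'}$, $j\ne j'$, are all different. Indeed, suppose that $\mathbf x_j-\mathbf x_{j'}=\mathbf x_i-\mathbf x_{i'}$. The four offsets change each component by at most $2(p-1)<W$, so the lattice parts and the offset parts must agree separately. The lattice parts give $j-j'=i-i'=e$, with $0<|e|<p^2-1$. The offsets give $\alpha^{j'}(\alpha^e-1)=\alpha^{i'}(\alpha^e-1)$. Hence $j'=i'$ and $j=i$.

The second ingredient is a Golay pair [19], a tool also used in coded-aperture imaging [20]. Start from the $1\times1$ arrays $P=Q=1$, and repeatedly replace $(P,Q)$ by the juxtapositions $([P,Q],[P,-Q])$ along either axis. Write $\hat P(\boldsymbol\theta)=\sum_{\mathbf y}P(\mathbf y)e^{-i\boldsymbol\theta\cdot\mathbf y}$. By the parallelogram law each step doubles $|\hat P|^2+|\hat Q|^2$. We thus obtain two arrays of signs, of width $\ell$ and height $2\ell$, with

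$$
|\hat P(\boldsymbol\theta)|^2+|\hat Q(\boldsymbol\theta)|^2=4\ell^2 \quad\text{for all }\boldsymbol\theta. \tag{3.3}
$$

If $U$ is the array of ones of the same size, the arrays

$$
c_{1,2}=\tfrac12(U\pm P),\qquad c_{3,4}=\tfrac12(U\pm Q) \tag{3.4}
$$

have entries 0 and 1. They satisfy $\sum_\mu|\hat c_\mu|^2=|\hat U|^2+2\ell^2$.

The mask is defined as follows. In the tile $\mathbf x_j+\mathbf y$, micromirror number $\mu=1,\dots,4$ is on when $c_\mu(\mathbf y)=1$. All other micromirrors are off. By Eq. (3.1), the $j$th copy of the pattern fits in the $j$th half-aperture.

To analyze the image, we record each photon position modulo $2\pi$ and call it $\boldsymbol\theta$. An overbar will denote the average over $\boldsymbol\theta\in[0,2\pi)^2$. With respect to this average, the folded intensity is $\sum_{\mathbf r\in\mathbb Z^2}C(\mathbf r)e^{-i\boldsymbol\theta\cdot\mathbf r}$. An integer shift takes each micromirror, of area $1/4$, to one with the same $\mu$. Equation (2.2) therefore shows that the folded intensity is the product $E(\boldsymbol\theta)F(\boldsymbol\theta)$, where

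$$
E=\frac{1}{8W^2}\sum_\mu|\hat c_\mu|^2=\frac{|\hat U|^2+2\ell^2}{8W^2}\ \ge\ \eta\equiv\frac{\ell^2}{4W^2}, \tag{3.5}
$$

$$
F=\frac12\sum_{j,j'}\Gamma_{k(j)k(j')}\,e^{-i\boldsymbol\theta\cdot(\mathbf x_j-\mathbf x_{j'})}\ \ge0. \tag{3.6}
$$

Here $F$ is the fringe pattern of the pinhole array, with $\overline F=1$. The envelope $E$ is known, and its lower bound $\eta$ does not deteriorate with $N$.

Since the baselines are distinct,

$$
\overline{F\,e^{i\boldsymbol\theta\cdot(\mathbf x_j-\mathbf x_{j'})}}=\tfrac12\Gamma_{k(j)k(j')}\qquad(j\ne j'). \tag{3.7}
$$

Put $g_k=(e^{-i\boldsymbol\theta\cdot\mathbf x_{2k}}+e^{-i\boldsymbol\theta\cdot\mathbf x_{2k+1}})/\sqrt2$ and $\boldsymbol\delta_k=\mathbf x_{2k+1}-\mathbf x_{2k}$. By Eq. (3.7), the sums over detected photons

$$
\hat\Gamma_{kl}=\frac1n\sum_i\frac{g_k^*(\boldsymbol\theta_i)g_l(\boldsymbol\theta_i)}{E(\boldsymbol\theta_i)}\quad(k\ne l),\qquad
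\hat\Gamma_{kk}=\frac1n\sum_i\frac{2\cos(\boldsymbol\theta_i\cdot\boldsymbol\delta_k)}{E(\boldsymbol\theta_i)} \tag{3.8}
$$

are unbiased. The diagonal comes from the interference between the two halves of an aperture. The entire reconstruction amounts to one Fourier transform of the weighted image.

It remains to bound the noise. We have $\sum_k|g_k|^2=N+D$, with $D=\sum_k\cos(\boldsymbol\theta\cdot\boldsymbol\delta_k)$. The Poisson variance formula and Eq. (3.5) give

$$
\mathrm{MSE}\le\frac1{n\eta}\,\overline{F\,[(N+D)^2+4N]}. \tag{3.9}
$$

Equation (3.7) yields $\overline{FD}=1/2$.

To estimate $\overline{FD^2}$, note that $D$ has $2N$ distinct frequencies, each with coefficient $1/2$. The Fourier coefficients of $D^2$ thus lie between 0 and $N/2$. They vanish unless $|r_1|\le2W+2(p-1)$ and $|r_2|\le2(p-1)$. Because $p-1<W/2$, a baseline in this range has $j_2=j_2'$ and $|j_1-j_1'|\le3$, which leaves at most seven $j'$ for each $j$. Using $|\Gamma_{kl}|\le(\Gamma_{kk}+\Gamma_{ll})/2$, we find

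$$
\overline{FD^2}\le\frac12\cdot\frac N2\cdot7\sum_j\Gamma_{k(j)k(j)}=\frac{7N}2. \tag{3.10}
$$

Consequently, for every flat signal, a single frame gives

$$
\boxed{\ \mathrm{MSE}\le4\Big(1+\frac{p-1}{\ell}\Big)^2\,\frac{N^2+9N}{n}.\ } \tag{3.11}
$$

By Bertrand's postulate we may take $p\le2\sqrt{2N}$, and then $p\le\ell<2p$. This gives $K<34\sqrt N$ and a prefactor below 16. If instead $\ell/p\to\infty$, however slowly, the prefactor tends to 4.

If the modulator can also impose a $\pi$ phase shift, we replace the four arrays (3.4) by $P,P,Q,Q$. The envelope becomes the constant $4\eta$, and the same derivation gives one quarter of the bound (3.11).

So far all diffraction orders of the micromirror lattice have been collected. One order is enough. The image is a $4\pi$-periodic function times $\operatorname{sinc}^2(q_1/4)\operatorname{sinc}^2(q_2/4)$, with $\operatorname{sinc}x=(\sin x)/x$. The translates of this factor by the periods sum to one, and it is at least $(2/\pi)^4$ for $|q_1|,|q_2|\le2\pi$. Keeping only this region and dividing the weights by the factor preserves unbiasedness. It multiplies the bound by at most $(\pi/2)^4$.

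## IV. PRECISION LIMITS

Any measurement on individual photons in the $N$ flat modes is described by operators $\Pi_\xi\ge0$ with $\int\Pi_\xi\,d\xi\le\mathbb 1$, and has count density $n\operatorname{Tr}(\Gamma\Pi_\xi)$. The outcome $\xi$ includes the frame number, and $\Pi_\xi$ includes the fraction of the exposure given to that frame.

We regard the Hermitian matrices as a real Euclidean space of dimension $N^2$, with the Hilbert–Schmidt norm. At the incoherent signal $\Gamma=\mathbb 1/N$, the Fisher information is

$$
\mathcal F=nN\int\frac{|\Pi_\xi)(\Pi_\xi|}{\operatorname{Tr}\Pi_\xi}\,d\xi, \tag{4.1}
$$

and every unbiased estimator obeys $\mathrm{MSE}\ge\operatorname{Tr}\mathcal F^{-1}$.

Let $V$ be any proper subspace and $\mathcal P$ the projector onto its orthogonal complement. A unit vector $X$ satisfies $(X|\mathcal F^{-1}|X)\ge1/(X|\mathcal F|X)$. We sum this over an orthonormal basis of $V^\perp$ and apply the Cauchy–Schwarz inequality, obtaining

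$$
\mathrm{MSE}\ge\frac{(N^2-\dim V)^2}{nN\displaystyle\int\frac{\|\mathcal P\Pi_\xi\|^2}{\operatorname{Tr}\Pi_\xi}\,d\xi}. \tag{4.2}
$$

With $V=\{0\}$ and $\|\Pi_\xi\|\le\operatorname{Tr}\Pi_\xi$, we recover a bound of the familiar Gill–Massar type [21],

$$
\mathrm{MSE}\ge\frac{N^2}{Tn},\qquad T=\frac1N\int\operatorname{Tr}\Pi_\xi\,d\xi\le1, \tag{4.3}
$$

where $T$ is the throughput. The phase version of our mask therefore attains the limit $N^2/n$ asymptotically, in one frame and for all signals.

For the protocol of Ref. [5], $T\le2/N$, so $\mathrm{MSE}\ge N^3/(2n)$. Equation (3.11) improves on this by a factor that approaches $N/8$ for fine masks. As an illustration, $L=9$, $p=13$ and $\ell=16$ give a mask of $1008\times1008$ micromirrors, which fits on a standard DMD. One frame then replaces 3240. Its error is below $9.0\times10^4/n$, against at least $2.6\times10^5/n$ for pairwise scanning.

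The resolution of our mask is also of the right order. With $KL\times KL$ micromirrors, an image is a known envelope times a real trigonometric polynomial with $(2KL-1)^2$ real coefficients. A single frame can determine $\Gamma$ only if this number is at least $N^2$, so $K>\sqrt N/2$.

The same count limits conventional nonredundant masks. If $w$ open micromirrors have distinct baselines, then $w(w-1)<(2KL-1)^2$, so $w<2KL$. In a single frame this forces $T<4/N$ and $\mathrm{MSE}>N^3/(4n)$.

We now show that the constant 4 is optimal. It is well known that an amplitude mask scatters at most a quarter of the light out of the zero order. This does not settle the question, because the zero order is also detected and interferes with the scattered light. We must show that the center of the image informs about only a negligible fraction of the unknowns.

Consider $M$ masks, each with an arbitrary transmittance $0\le t\le1$, and take $\Delta=1$. For a given mask, and apart from its exposure fraction, $\Pi_{\mathbf q}=vv^\dagger/(2\pi)^2$, where

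$$
v_k(\mathbf q)=e^{i\mathbf q\cdot\mathbf k}\int_{[-1/2,1/2]^2}t(\mathbf k+\mathbf y)\,e^{i\mathbf q\cdot\mathbf y}\,d^2y. \tag{4.4}
$$

Fix a positive integer $R$, and split the image into the central square $|q_1|,|q_2|\le R$ and its exterior.

In the central square $|\mathbf q\cdot\mathbf y|\le R$. Let $\tilde v$ be obtained from $v$ by keeping the terms of degree less than $4R$ in the Taylor series of $e^{i\mathbf q\cdot\mathbf y}$. Then

$$
|v_k-\tilde v_k|\le\frac{R^{4R}}{(4R)!}\le(e/4)^{4R}. \tag{4.5}
$$

The matrix $\tilde v\tilde v^\dagger$ is a linear combination of fixed matrices with coefficients $e^{i\mathbf q\cdot\mathbf d}q_1^aq_2^b$. There are fewer than $4N$ aperture separations $\mathbf d$, and fewer than $32R^2$ monomials with $a+b\le8R-2$. We take $V$ to be the span of all $\tilde v\tilde v^\dagger$, over all $\mathbf q$ and all masks, so that $\dim V\le128R^2MN$.

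Let $v_\parallel$ be the projection of $v$ on the direction of $\tilde v$. Since $v_\parallel v_\parallel^\dagger\in V$,

$$
\|\mathcal P(vv^\dagger)\|^2\le\|vv^\dagger-v_\parallel v_\parallel^\dagger\|^2=|v|^4-|v_\parallel|^4\le2|v|^2\,|v-\tilde v|^2. \tag{4.6}
$$

The central square thus contributes at most $NR^2(e/4)^{8R}$ to the integral in Eq. (4.2).

In the exterior we bound the integrand by $|v|^2/(2\pi)^2$, and write $t=\tfrac12+(t-\tfrac12)$. On one aperture the second term has $L^2$ norm at most $1/2$. The first has norm $1/2$, and the fraction of its diffracted power lying in the exterior is at most

$$
2\int_{|q|>R}\frac{4}{q^2}\,\frac{dq}{2\pi}=\frac8{\pi R}.
$$

By Parseval's theorem and the triangle inequality, the exterior contributes at most $\frac N4\big[1+\sqrt{8/(\pi R)}\big]^2$.

Averaging over the masks with their exposure fractions, we conclude that whenever $128R^2M<N$,

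$$
\boxed{\ \mathrm{MSE}\ge\frac{4N^2}{n}\,\frac{(1-128R^2M/N)^2}{\big[1+\sqrt{8/(\pi R)}\big]^2+4R^2(e/4)^{8R}}.\ } \tag{4.7}
$$

Letting first $M/N\to0$ and then $R\to\infty$, the last fraction tends to 1. Together with Eq. (3.11), this shows that the least worst-case error of an unbiased protocol with $M=o(N)$ amplitude masks is $[4+o(1)]N^2/n$. One binary mask attains it.

## V. ARBITRARY SIGNALS

If the apertures contain unknown tilts or several modes, the previous mask is no longer adequate. We return to the masks of Ref. [5], which open or close whole apertures according to $s_k\in\{0,1\}$. For any field and any camera distance, Eq. (2.2) gives exactly

$$
C(\Delta\mathbf d)=\sum_{\mathbf k}s_{\mathbf k+\mathbf d}\,s_{\mathbf k}\,\Gamma_{\mathbf k+\mathbf d,\mathbf k}. \tag{5.1}
$$

Each frame supplies one linear equation for each separation $\mathbf d$.

At least $N$ such masks are necessary. With fewer, some real $x\ne0$ satisfies $\sum_ks_kx_k=0$ for every mask. For small $\epsilon$, the flat signals $\mathbb 1/N\pm\epsilon\operatorname{diag}(x)$ then produce identical images.

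Conversely, the $N$ nested masks that open the first $1,2,\dots,N$ apertures are sufficient. Each new mask adds at most one pair of a given separation, so the systems (5.1) are triangular.

Any masks that make these systems invertible also reproduce all the data of Ref. [5]. Suppose that only a central square of side at most $\Delta/2$ is opened in each aperture. For $|r_1|,|r_2|\le\Delta/2$, only pairs of separation $\mathbf d$ contribute to $C(\Delta\mathbf d+\mathbf r)$, with the same coefficients as in Eq. (5.1). Inverting for each $\mathbf r$ yields every individual spot and every two-aperture interference term.

Nested masks amplify the noise. A well-conditioned explicit choice combines Hadamard multiplexing [22] with the labeling by functions with distinct differences used by Roy and Scott [16]. Let $2^\nu$ be the least power of two exceeding $N$. Let $\beta$ be a primitive element of the field with $2^\nu$ elements, and let $\operatorname{tr}$ be its trace onto $\{0,1\}$. For each field element $a$ and each bit $b$ we display

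$$
s_k=\tfrac12(1+\varepsilon_k),\qquad\varepsilon_k=(-1)^{b+\operatorname{tr}(a\beta^k)}. \tag{5.2}
$$

These are at most $4N$ masks, which receive equal exposures.

Averaged over the masks, a product of an odd number of signs vanishes. A product of an even number vanishes unless the corresponding $\beta^k$ sum to zero. For $k\ne l$, the elements $\beta^k+\beta^l=\beta^l(1+\beta^{k-l})$ are nonzero, and they differ for different pairs of the same separation. Hence, for two pairs with the same nonzero separation, the average of $\varepsilon_k\varepsilon_ls_{k'}s_{l'}$ is $\frac14\delta_{kk'}$. Likewise, the average of $\varepsilon_ks_l$ is $\frac12\delta_{kl}$. The estimators

$$
\hat\Gamma_{kl}=\frac4n\sum_i\varepsilon_k\varepsilon_l\,e^{i\Delta\mathbf q_i\cdot(\mathbf k-\mathbf l)}\quad(k\ne l),\qquad\hat\Gamma_{kk}=\frac2n\sum_i\varepsilon_k \tag{5.3}
$$

are therefore unbiased, with the signs taken from the frame in which photon $i$ was detected. Half of the light is transmitted on average, so their variances are $8/n$ and $2/n$. For every field, $\mathrm{MSE}=(8N^2-6N)/n$.

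Finally, we prove that an error of this order is compatible with exactly $N$ masks. Let $S$ be an $N\times N$ matrix of independent fair bits. Its rows are the masks, and its column $\mathbf s_{\mathbf k}$ lists the states of aperture $\mathbf k$. The system (5.1) has a matrix $A_{\mathbf d}$ whose columns are the entrywise products $\mathbf s_{\mathbf k+\mathbf d}\circ\mathbf s_{\mathbf k}$. There are $N_{\mathbf d}=(L-|d_1|)(L-|d_2|)$ of them.

With equal exposures, the frames give independent unbiased estimates of $C(\Delta\mathbf d)$, each of variance at most $N/n$. If all $A_{\mathbf d}$ have full column rank, least squares is unbiased and

$$
\mathrm{MSE}\le\frac Nn\sum_{\mathbf d}\operatorname{Tr}(A_{\mathbf d}^TA_{\mathbf d})^{-1}. \tag{5.4}
$$

We must find an $S$ for which this sum is $O(N)$. We use two published estimates, in which $c$ and $c'$ denote positive absolute constants.

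(A) If $X$ is a $\nu\times\nu'$ matrix of independent fair signs, $\nu'\le\nu$, and $\epsilon>0$, its least singular value exceeds $\epsilon(\sqrt\nu-\sqrt{\nu'-1})$, except with probability at most $(c'\epsilon)^{\nu-\nu'+1}+e^{-c\nu}$ [23].

(B) If $z$ is a vector of independent fair signs and $B$ is a real matrix, then $|z^TBz-\operatorname{Tr}B|\le t$, except with probability at most $2\exp[-c\min(t^2/\|B\|_{\rm HS}^2,\,t/\|B\|_{\rm op})]$ [24].

Consider first $\mathbf d=0$, where $A_0=S$. Take a square random sign matrix $X$ of order $\nu=N+1$. Change the signs of rows and columns so that its first row and column are positive. The remaining block has entries $1-2S_{ij}$, with $S$ distributed as above, and the Schur complement of the corner entry is $-2S$. Thus $-S^{-1}/2$ is a block of the inverse, and $\|S^{-1}\|_{\rm HS}\le2\|X^{-1}\|_{\rm HS}$.

The $j$th smallest singular value of $X$ is at least the least singular value of its first $\nu-j+1$ columns. Apply (A) with $c'\epsilon=1/4$ for every $j$. With probability at least $2/3-\nu e^{-c\nu}$, the $j$th smallest singular value exceeds $\epsilon j/(2\sqrt\nu)$ for all $j$. In that case

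$$
\operatorname{Tr}(S^TS)^{-1}\le\frac{16\nu}{\epsilon^2}\sum_{j\ge1}\frac1{j^2}=O(N). \tag{5.5}
$$

Now let $\mathbf d\ne0$ and $|\mathbf d|=\max(|d_1|,|d_2|)$. Each diagonal element of $(A_{\mathbf d}^TA_{\mathbf d})^{-1}$ is the inverse squared distance from one column to the span of the others. Fix a column, put $\sigma=2\mathbf s_{\mathbf k}-1$ and $\sigma'=2\mathbf s_{\mathbf k+\mathbf d}-1$, and condition on all other apertures. The column equals $(1+\sigma+\sigma'+\sigma\circ\sigma')/4$.

At most two other columns involve these two apertures. One, $w(\sigma)$, depends only on $\sigma$, and the other, $w'(\sigma')$, only on $\sigma'$; an absent column is set to zero. Let $B$ project onto the orthogonal complement of the remaining columns and the vector of ones. It is independent of $\sigma$ and $\sigma'$, and has rank

$$
m\ge N-N_{\mathbf d}\ge L|\mathbf d|. \tag{5.6}
$$

Call $(\sigma,\sigma')$ *bad* if $B(\sigma\circ\sigma')$ lies within $\sqrt m/4$ of the span of $B\sigma$, $Bw(\sigma)$, $B\sigma'$ and $Bw'(\sigma')$. If the pair is not bad, the squared distance we seek exceeds $m/256$.

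Let $\pi_0$ be the probability of a bad pair, and draw five independent copies of each of $\sigma$ and $\sigma'$. Two applications of Jensen's inequality show that all 25 pairs $(\sigma_i,\sigma_j')$ are bad with probability at least $\pi_0^{25}$. In that event the 25 vectors $B(\sigma_i\circ\sigma_j')$ lie near a common subspace of dimension at most 20. Their squared distances to it sum to at most $25m/16$.

On the other hand, the products $\sigma_i\circ\sigma_j'$ are uniform sign vectors and are pairwise independent. Apply (B) to each of them and to each concatenated pair. Except with probability $c'e^{-cm}$, every entry of the Gram matrix of their projections is within $m/50$ of the corresponding entry of $m\mathbb 1$. All its eigenvalues are then at least $m/2$. The squared distances to any subspace of dimension 20 sum to at least the five smallest eigenvalues, hence to at least $5m/2>25m/16$. The two events are incompatible, so $\pi_0^{25}\le c'e^{-cm}\le c'e^{-cL}$.

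There are fewer than $N^2$ columns in all. With probability tending to one as $L$ grows, none is bad. Since $8j$ separations have $|\mathbf d|=j$, we then have

$$
\sum_{\mathbf d\ne0}\operatorname{Tr}(A_{\mathbf d}^TA_{\mathbf d})^{-1}\le\sum_{j=1}^{L-1}8j\,\frac{256N}{Lj}\le2048N. \tag{5.7}
$$

For large $L$, Eqs. (5.5) and (5.7) hold together with probability above $1/2$. The nested masks cover the finitely many smaller values of $L$. Hence there is an absolute constant $c_0$ such that, for every $L$, some set of exactly $N$ masks gives

$$
\boxed{\ \mathrm{MSE}\le c_0\,\frac{N^2}{n}\ } \tag{5.8}
$$

for every field. The number of masks is the least possible, and the order of the error is optimal by Eq. (4.3). We have not optimized $c_0$, and the explicit masks (5.2) are the more practical choice.

## VI. CONCLUDING REMARKS

Scanning pairs of apertures costs a DMD-based Hartmann sensor of order $N^2$ frames and a factor of order $N$ in photons. Both costs can be removed by changing the displayed pattern. For flat signals, one binary mask achieves asymptotically the best precision available to any $o(N)$ amplitude masks. For arbitrary signals, $N$ frames are necessary and sufficient with whole-aperture masks.

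These statements assume paraxial propagation, an accurately known mask, and shot-noise-limited detection, and the lower bounds on the error concern unbiased estimators. The single-frame protocol also needs a camera with of order $N^2$ pixels, which is unavoidable when $N^2$ unknowns are read from one image. Its tolerance to field variations inside an aperture remains to be assessed, as does the best constant when the number of frames is comparable to $N$.

## References

[1] J. Turunen, A. Halder, M. Koivurova, and T. Setälä, J. Opt. Soc. Am. A **39**, C214 (2022).

[2] A. F. Abouraddy and B. E. A. Saleh, arXiv:2608.06356.

[3] Z. Hradil, J. Řeháček, and L. L. Sánchez-Soto, Phys. Rev. Lett. **105**, 010401 (2010).

[4] B. Stoklasa, L. Motka, J. Řeháček, Z. Hradil, and L. L. Sánchez-Soto, Nat. Commun. **5**, 3275 (2014).

[5] M. Vitek *et al.*, "Sampling the spatial coherence of light," arXiv:2504.02031.

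[6] H. Partanen, J. Turunen, and J. Tervo, Opt. Lett. **39**, 1034 (2014).

[7] Y. Mejía and A. I. González, Opt. Commun. **273**, 428 (2007); A. I. González and Y. Mejía, J. Opt. Soc. Am. A **28**, 1107 (2011).

[8] P. Skopintsev *et al.*, arXiv:1402.6135.

[9] S. Lacour and G. Perrin, Proc. SPIE **5905**, 590519 (2005).

[10] D. S. Doelman *et al.*, arXiv:1808.00751.

[11] D. Curic, L. Giner, and J. S. Lundeen, arXiv:1906.04122.

[12] Q. Pears Stefano, L. Rebón, and C. Iemmi, arXiv:2506.15820.

[13] K. Lee and Y. Park, arXiv:1709.08844.

[14] E. Manuylovich, arXiv:2611.16094.

[15] A. Hashemi, A. Shiri, B. E. A. Saleh, A. Blanco-Redondo, and A. F. Abouraddy, arXiv:2611.31483.

[16] A. Roy and A. J. Scott, J. Math. Phys. **48**, 072110 (2007).

[17] B. G. Bodmann and J. Haas, arXiv:1509.05333; J. Jasper and D. G. Mixon, arXiv:2501.14938.

[18] S. W. Golomb and H. Taylor, Proc. IEEE **72**, 1143 (1984).

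[19] M. J. E. Golay, IRE Trans. Inf. Theory **7**, 82 (1961).

[20] J. Ding, M. Noshad, and V. Tarokh, J. Opt. Soc. Am. A **33**, 863 (2016).

[21] R. D. Gill and S. Massar, Phys. Rev. A **61**, 042312 (2000); see also A. J. Scott, J. Phys. A **39**, 13507 (2006).

[22] M. Harwit and N. J. A. Sloane, *Hadamard Transform Optics* (Academic, New York, 1979).

[23] M. Rudelson and R. Vershynin, Commun. Pure Appl. Math. **62**, 1707 (2009), Theorem 1.1.

[24] M. Rudelson and R. Vershynin, Electron. Commun. Probab. **18**, no. 82 (2013), Theorem 1.1.
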